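# A short proof that G(3) and F(4) are the prolongations of their negative parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kruglikov and Llabrés proved by computer that, in each of their 19 and 55 parabolic gradings, the Lie superalgebras $G(3)$ and $F(4)$ equal the Tanaka–Weisfeiler prolongation of the negative part. In five cases the degree zero part must also be prescribed. We give a short proof by hand that treats all the gradings at once. The only tools are the list of roots and the representation theory of $\mathfrak{sl}_2$.

## 1. Introduction

We work over $\mathbb C$. Let $\mathfrak g$ be $G(3)$ or $F(4)$, with Cartan subalgebra $\mathfrak h$. Choose any system of simple roots $\{\alpha_i\}$ and any nonempty set $\chi$ of indices. Define $Z\in\mathfrak h$ by $\alpha_i(Z)=1$ for $i\in\chi$ and $\alpha_i(Z)=0$ otherwise. The eigenspaces of $\operatorname{ad}Z$ form a *parabolic grading* $\mathfrak g=\bigoplus_k\mathfrak g_k$. Its negative part $\mathfrak m=\mathfrak g_{<0}$ is generated by $\mathfrak g_{-1}$. The grading is *irreducible* if it has depth 1. It is *contact* if it has depth 2 and $\dim\mathfrak g_{-2}=1$.

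A graded Lie superalgebra $P$ with $P_{<0}=\mathfrak m$ is *transitive* if no nonzero element of $P_k$, $k\ge0$, commutes with $\mathfrak g_{-1}$. The *Tanaka–Weisfeiler prolongation* $\operatorname{pr}(\mathfrak m)$ is the largest such $P$, in the sense that it contains all the others [Ta, KST]. Its degree zero part is the algebra $\mathfrak{der}_0(\mathfrak m)$ of degree-preserving derivations. Likewise $\operatorname{pr}(\mathfrak m,\mathfrak g_0)$ is the largest such $P$ with $P_0=\mathfrak g_0$.

Call a parabolic grading *exceptional* if it is irreducible or contact.

**Theorem** (Kruglikov–Llabrés [KL, Theorem 1]). *Up to conjugacy there are five exceptional gradings: two contact gradings of $G(3)$, and two contact gradings and one irreducible grading of $F(4)$.*

1. *For every non-exceptional parabolic grading, $\operatorname{pr}(\mathfrak m)=\mathfrak g$.*
2. *For every exceptional grading, $\operatorname{pr}(\mathfrak m,\mathfrak g_0)=\mathfrak g\neq\operatorname{pr}(\mathfrak m)$.*

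### Previous proofs

For simple Lie algebras the analogous result is due to Yamaguchi [Ya]. It rests on Kostant's computation of Lie algebra cohomology [Ko], which does not extend to superalgebras in general.

Kruglikov, Santi and The [KST] treated two gradings of $G(3)$, and Santi and The [ST] treated the two contact gradings of $F(4)$. These proofs combine spectral sequences with Kostant's theorem for the even part, one grading at a time.

The full theorem was proved in [KL] by computing all 74 prolongations in Maple. Its authors judged the spectral sequence method impractical for the remaining cases. The later papers [EKT, LL] quote the theorem from [KL], and we know of no other proof.

### What is new

The contribution of this paper is the proof. It uses no computer, no cohomology, no values of structure constants, and no enumeration of Dynkin diagrams or parabolic subalgebras. It assumes no previously known case of the theorem, and it does not assume that the prolongation is finite-dimensional.

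The idea is to view the prolongation $P$ as a $\mathfrak g$-module. The weights of $P/\mathfrak g$ have nonnegative degree. We show that they are permuted by the Weyl group of $\mathfrak g_{\bar0}$, which takes one check for each simple root of $\mathfrak g_{\bar0}$. This group contains $-1$, so all these weights have degree zero, and the theorem follows quickly.

Two classical devices are used. Passing to the graded dual of a prolongation goes back at least to Tanaka's finiteness criterion [Ta]. Deducing Weyl symmetry from local nilpotence on a generator is the standard way to prove that simple modules of dominant integral highest weight are finite-dimensional [Hu, §21.2].

## 2. Roots and the exceptional gradings

We have $\mathfrak g_{\bar0}=\mathfrak{sl}_2\oplus\mathfrak k$, where $\mathfrak k$ has type $G_2$ for $G(3)$ and type $B_3$ for $F(4)$. Let $R$ be the root system of $\mathfrak k$. The roots of $\mathfrak g$ are
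$$
\Delta=\underbrace{\{\pm2\delta\}\cup R}_{\text{even}}\ \cup\ \underbrace{\{\pm\delta+\nu:\nu\in\Omega\}}_{\text{odd}},
$$
with the following data.

- For $G(3)$, $R=\pm\{a,\ b,\ a+b,\ 2a+b,\ 3a+b,\ 3a+2b\}$. The set $\Omega$ consists of $0$ and the short roots $\pm a,\ \pm(a+b),\ \pm(2a+b)$. Put $\theta=3a+2b$ and $\eta=\delta+2a+b$.
- For $F(4)$, $R$ consists of the short roots $\pm\varepsilon_i$ and the long roots $\pm\varepsilon_i\pm\varepsilon_j$, where $i\ne j$ lie in $\{1,2,3\}$. Here $\Omega=\{\frac12(\pm\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3)\}$. Put $\theta=\varepsilon_1+\varepsilon_2$ and $\eta=\delta+\frac12(\varepsilon_1+\varepsilon_2+\varepsilon_3)$. (In this case our $2\delta$ is the $\delta$ of [KL].)

We use three standard facts [Ka, §2.5].

- **(S1)** $\mathfrak g$ is simple and has a nondegenerate even invariant form. Hence $\mathfrak g^*\cong\mathfrak g$ as $\mathfrak g$-modules.
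- **(S2)** $\mathfrak g=\mathfrak h\oplus\bigoplus_{\alpha\in\Delta}\mathbb Ce_\alpha$, and $[e_\alpha,e_\beta]\neq0$ whenever $\alpha,\beta,\alpha+\beta\in\Delta$.
- **(S3)** The simple roots $\alpha_i$ form a basis of $\mathfrak h^*$, and the $e_{-\alpha_i}$ generate the span of the negative root vectors.

For $\lambda\in\mathfrak h^*$ put $\deg\lambda=\lambda(Z)$. Write
$$
d=\deg\delta,\qquad x=\deg a,\quad y=\deg b,\qquad z_i=\deg\varepsilon_i .
$$
Conjugating by the Weyl group of $\mathfrak g_{\bar0}$, we assume from now on that
$$
d\ge0,\qquad x,y\ge0,\qquad z_1\ge z_2\ge z_3\ge0. \tag{1}
$$
Every root has integer degree, and some root has degree 1. Hence two grading elements $Z$ that are positive multiples of each other are equal.

The exceptional gradings are the following. The label is the one used in [KL].

| | $\mathfrak g$ | $(d;x,y)$ or $(d;z_1,z_2,z_3)$ | label | $\dim\mathfrak g_{-1}$ | $\dim\mathfrak g_0$ | $\mathfrak{der}_0(\mathfrak m)$ and its dimension |
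|---|---|---|---|---|---|---|
| E1 | $G(3)$ | $(1;0,0)$ | $\mathfrak p_1^{\rm I}$ | $(0\vert7)$ | 15 | $\mathfrak{co}(7)$, 22 |
| E2 | $G(3)$ | $(0;0,1)$ | $\mathfrak p_1^{\rm III}$ | $(4\vert4)$ | 13 | $\mathfrak{cspo}(4\vert4)$, 33 |
| E3 | $F(4)$ | $(1;0,0,0)$ | $\mathfrak p_1^{\rm I}$ | $(0\vert8)$ | 22 | $\mathfrak{co}(8)$, 29 |
| E4 | $F(4)$ | $(0;1,1,0)$ | $\mathfrak p_3^{\rm III}$ | $(6\vert4)$ | 18 | $\mathfrak{cspo}(6\vert4)$, 52 |
| E5 | $F(4)$ | $(\frac12;1,0,0)$ | $\mathfrak p_4^{\rm I}$ | $(6\vert4)$ | 20 | $\mathfrak{gl}(6\vert4)$, 100 |

To see that the list is complete, note that in an exceptional grading all roots have degree at most 2, and at most one has degree 2. In particular $d\le1$.

- For $G(3)$, the bound $3x+2y\le2$ gives $x=0$ and $y\le1$. The integers $d$ and $y$ cannot both equal 1. This leaves E1 and E2.
- For $F(4)$ we must have $z_1+z_3\le1$, so $(z_1,z_2,z_3)$ is $(0,0,0)$, $(1,1,0)$ or $(1,0,0)$. Moreover $\deg\eta$ is an integer, and $2\delta$ and $\theta$ cannot both have degree 2. This leaves E3, E4 and E5.

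By (S2), $\mathfrak m$ is a Heisenberg superalgebra in E1–E4. In E5 it is abelian. This gives the last column of the table. Since $\dim\mathfrak{der}_0(\mathfrak m)>\dim\mathfrak g_0$, we have $\operatorname{pr}(\mathfrak m)\ne\mathfrak g$ in all five cases.

Now put
$$
P=\begin{cases}\operatorname{pr}(\mathfrak m,\mathfrak g_0)&\text{if the grading is exceptional},\\ \operatorname{pr}(\mathfrak m)&\text{otherwise}.\end{cases}
$$
It remains to prove that $P=\mathfrak g$.

## 3. The dual of the prolongation

The algebra $\mathfrak g$ is itself transitive. Indeed, suppose $X\in\mathfrak g_k$, $k\ge0$, commutes with $\mathfrak g_{-1}$ and hence with $\mathfrak m$. By the Poincaré–Birkhoff–Witt theorem, the ideal generated by $X$ lies in $\mathfrak g_{\ge0}$, so $X=0$ by simplicity. Therefore $\mathfrak g\subseteq P$, and $P$ is a $\mathfrak g$-module.

For $k\ge0$, transitivity gives an $\mathfrak h$-equivariant injection
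$$P_k\hookrightarrow\operatorname{Hom}(\mathfrak g_{-1},P_{k-1}).$$
By induction, each $P_k$ is finite-dimensional, $\mathfrak h$ acts diagonalizably on it, and $Z$ acts on it by $k$. We denote weight spaces by superscripts. All submodules below are $\mathbb Z_2$-graded, and vectors are chosen of pure parity.

Let $M=\bigoplus_kP_k^*$ be the graded dual of the $\mathfrak g$-module $P$, so that $M^\lambda=(P^{-\lambda})^*$. Submodules of $P$ and $M$ are stable under $Z$, hence graded. Restriction to $\mathfrak g$, followed by (S1), gives an exact sequence of $\mathfrak g$-modules
$$
0\longrightarrow N\longrightarrow M\overset{\pi}{\longrightarrow}\mathfrak g\longrightarrow0,
$$
where $N$ is the graded dual of $P/\mathfrak g$. Let $\Lambda$ be the set of weights of $N$.

Call $\lambda$ **high** if $\deg\lambda>0$, or if $\deg\lambda=0$ and the grading is exceptional. We have $P_k=\mathfrak g_k$ for $k<0$, and also for $k=0$ in the exceptional cases. Thus
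$$
\text{no element of }\Lambda\text{ is high.} \tag{2}
$$

For an even root $\alpha$, let $s_\alpha$ be the corresponding reflection of $\mathfrak h^*$.

**Lemma 1.** *Let $\alpha$ be an even root with $\deg\alpha\ge0$. If $e_{-\alpha}\psi=0$ for some $\psi\in M\setminus N$, then $s_\alpha\Lambda=\Lambda$.*

*Proof.* Write $e=e_\alpha$ and $f=e_{-\alpha}$. Let $T\subseteq M$ consist of the vectors killed by some power of $f$. It is a $\mathfrak g$-submodule, because $\operatorname{ad}f$ is nilpotent on $\mathfrak g$ and
$$
f^nXv=\sum_j\binom nj\big((\operatorname{ad}f)^jX\big)f^{n-j}v\qquad(X\in\mathfrak g,\ v\in M).
$$

Let $S\subseteq P$ be the annihilator of $T$. This submodule does not contain $\mathfrak g$, since $\psi\in T$ does not vanish on $\mathfrak g$. By simplicity, $S\cap\mathfrak g=0$, so $S\subseteq P_{\ge0}$. A nonzero homogeneous element of $S$ of least degree would commute with $\mathfrak g_{-1}$, contradicting transitivity. Hence $S=0$. Since $T$ is graded and each $P_k$ is finite-dimensional, $T=M$. So $f$ acts locally nilpotently on $M$.

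The element $e$ also acts locally nilpotently. Indeed, the weights $\lambda+n\alpha$, $n\ge0$, are distinct and have degree at least $\deg\lambda$, and $M$ has only finitely many such weights.

Now let $0\ne v\in N^\lambda$. The vectors $f^ie^jv$ span a finite-dimensional $\mathfrak{sl}_2$-module, so $n=\langle\lambda,\alpha^\vee\rangle$ is an integer. Moreover $f^nv\neq0$ if $n\ge0$, and $e^{-n}v\ne0$ if $n\le0$. In either case $s_\alpha\lambda=\lambda-n\alpha\in\Lambda$. ∎

## 4. Weyl symmetry

For each $\gamma\in\Delta$ choose $\psi_\gamma\in M^\gamma$ with $\pi(\psi_\gamma)=e_\gamma$. Then $\psi_\gamma\notin N$. All weights of $M$ lie in $\Delta\cup\{0\}\cup\Lambda$. So for $\beta,\gamma\in\Delta$, statement (2) gives
$$
e_{-\beta}\psi_\gamma=0\quad\text{if }\gamma-\beta\text{ is high and not in }\Delta\cup\{0\}. \tag{3}
$$

**Lemma 2.** *The set $\Lambda$ is invariant under the Weyl group of $\mathfrak k$.*

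*Proof.* By Lemma 1, it suffices to show that, for each simple root $\alpha$ of $\mathfrak k$, the element $e_{-\alpha}$ kills $\psi_\theta$ or $\psi_\eta$. The algebras $G_2$ and $B_3$ have five simple roots in total. The following table covers four of them.

| $\mathfrak g$ | $\alpha$ | $\gamma$ | $\gamma-\alpha$ | $\deg(\gamma-\alpha)$ | degree is zero only in |
|---|---|---|---|---|---|
| $G(3)$ | $a$ | $\theta$ | $2a+2b$ | $2x+2y$ | E1 |
| $G(3)$ | $b$ | $\eta$ | $\delta+2a$ | $d+2x$ | E2 |
| $F(4)$ | $\varepsilon_3$ | $\theta$ | $\varepsilon_1+\varepsilon_2-\varepsilon_3$ | $z_1+(z_2-z_3)$ | E3 |
| $F(4)$ | $\varepsilon_2-\varepsilon_3$ | $\eta$ | $\delta+\frac12(\varepsilon_1-\varepsilon_2+3\varepsilon_3)$ | $d+\frac12(z_1-z_2)+\frac32z_3$ | E4 |

In each row $\gamma-\alpha\notin\Delta\cup\{0\}$. By (1), its degree is nonnegative and vanishes only in the exceptional grading shown. So $\gamma-\alpha$ is high, and $e_{-\alpha}\psi_\gamma=0$ by (3).

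The fifth simple root is $\alpha=\varepsilon_1-\varepsilon_2$ for $F(4)$. Put
$$
\lambda=\eta-\alpha=\delta+\tfrac12(-\varepsilon_1+3\varepsilon_2+\varepsilon_3)\notin\Delta\cup\{0\}.
$$
If $\lambda$ is high, then $e_{-\alpha}\psi_\eta=0$ by (3).

Suppose $\lambda$ is not high, so that $\deg\lambda\le0$. Write $\alpha=\beta+\beta'$ with the odd roots
$$
\beta=\delta+\tfrac12(\varepsilon_1-\varepsilon_2+\varepsilon_3),\qquad
\beta'=-\delta+\tfrac12(\varepsilon_1-\varepsilon_2-\varepsilon_3).
$$
Neither of the weights
$$
\theta-\beta=3\varepsilon_2-\lambda,\qquad
\theta-\beta'=\delta+\tfrac12(\varepsilon_1+3\varepsilon_2+\varepsilon_3)
$$
lies in $\Delta\cup\{0\}$, since both have $\varepsilon_2$-coefficient $\frac32$. The second has positive degree by (1), because $Z\neq0$. The first has degree $3z_2-\deg\lambda\ge0$. Equality forces $z_2=z_3=0$ and $z_1=2d$, which is the exceptional grading E5. So both weights are high.

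By (3), $e_{-\beta}$ and $e_{-\beta'}$ kill $\psi_\theta$. So does their bracket, which by (S2) is a nonzero multiple of $e_{-\alpha}$. ∎

**Lemma 3.** *The set $\Lambda$ is invariant under $s_{2\delta}$.*

*Proof.* The short root $2a+b$ of $G_2$ is high, since its degree is nonnegative and vanishes only in E1. The same holds for the short root $\varepsilon_1$ of $B_3$, with E3 in place of E1. All short roots of $\mathfrak k$ are conjugate under its Weyl group. By (2) and Lemma 2, none of them lies in $\Lambda$. Hence
$$
\dim M^\sigma=1\quad\text{for every short root }\sigma\in R. \tag{4}
$$

For $\nu\in\Omega$ put $u_\nu=e_{-\delta+\nu}$. The weight $-2\delta+\mu+\nu$ of $[u_\mu,u_\nu]$ is a weight of $\mathfrak g$ only when $\mu+\nu=0$. So, as operators on $M$,
$$
u_\mu u_\nu=-u_\nu u_\mu\quad(\mu+\nu\ne0),\qquad u_\mu^2=0\quad(\mu\neq0).
$$

Put $\phi=\psi_{2\delta}$. If $\mu,\nu\in\Omega$ and $\mu+\nu\in R$, then (S2), applied twice, gives
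$$\pi(u_\mu u_\nu\phi)=[u_\mu,[u_\nu,e_{2\delta}]]\ne0.$$
If $\mu+\nu$ is a short root, it follows from (4) that $u_\mu u_\nu\phi$ spans $M^{\mu+\nu}$.

Choose $p,q,r,t\in\Omega$ as follows.

| | $p$ | $q$ | $r$ | $t$ |
|---|---|---|---|---|
| $G(3)$ | $2a+b$ | $a+b$ | $0$ | $a$ |
| $F(4)$ | $\frac12(\varepsilon_1+\varepsilon_2+\varepsilon_3)$ | $\frac12(\varepsilon_1+\varepsilon_2-\varepsilon_3)$ | $\frac12(\varepsilon_1-\varepsilon_2-\varepsilon_3)$ | $\frac12(\varepsilon_1-\varepsilon_2+\varepsilon_3)$ |

In both rows $p,q\neq0$, $r\notin\{\pm p,\pm q\}$ and $p+q=\theta$. Moreover
$$p+r=q+t\qquad\text{and}\qquad q-r=p-t$$
are short roots. Therefore
$$
u_pu_r\phi\in\mathbb C\,u_qu_t\phi,\qquad u_qu_{-r}\phi\in\mathbb C\,u_pu_{-t}\phi .
$$

Put $\psi=u_pu_q\phi$. Then $\psi\notin N$, since $p+q\in R$. Anticommuting the factors, we get
$$
\begin{aligned}
u_r\psi&=-u_q(u_pu_r\phi)\in\mathbb C\,u_q^2u_t\phi=0,\\
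u_{-r}\psi&=u_p(u_qu_{-r}\phi)\in\mathbb C\,u_p^2u_{-t}\phi=0 .
\end{aligned}
$$
By (S2), $[u_r,u_{-r}]$ is a nonzero multiple of $e_{-2\delta}$. So $e_{-2\delta}\psi=0$, and Lemma 1 applies. ∎

## 5. End of the proof

The Weyl groups of $\mathfrak{sl}_2$, $G_2$ and $B_3$ all contain $-1$. Lemmas 2 and 3 therefore give $\Lambda=-\Lambda$. By (2), no element of $\Lambda$ has positive degree, so every element has degree zero. In other words, $Z$ acts as zero on $P/\mathfrak g$.

Since $\mathfrak g$ is simple and $Z\ne0$, all of $\mathfrak g$ acts as zero on $P/\mathfrak g$. Hence
$$
[P,\mathfrak g]\subseteq\mathfrak g\qquad\text{and}\qquad P=\mathfrak g+P^0,
$$
where $P^0\subseteq P_0$ is the zero weight space.

Let $X\in P^0$. For each simple root $\alpha_i$, the vector $[X,e_{-\alpha_i}]$ lies in $\mathfrak g$ and has weight $-\alpha_i$. So it equals $c_ie_{-\alpha_i}$ for some scalar $c_i$, and $c_i=0$ if $X$ is odd. By (S3) there is $h\in\mathfrak h$ with $\alpha_i(h)=-c_i$ for all $i$.

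Then $X-h\in P_0$ commutes with every $e_{-\alpha_i}$, and hence with $\mathfrak m$, again by (S3). Transitivity gives $X=h\in\mathfrak g$. Thus $P=\mathfrak g$, and the theorem is proved. ∎

## References

[EKT] A. Escofet, B. Kruglikov, D. The, *Geometric realizations of the Lie superalgebra $D(2,1;a)$*, arXiv:2507.03418.

[Hu] J. E. Humphreys, *Introduction to Lie Algebras and Representation Theory*, Graduate Texts in Mathematics 9, Springer, 1972.

[Ka] V. G. Kac, *Lie superalgebras*, Adv. Math. 26 (1977), 8–96.

[KL] B. Kruglikov, A. Llabrés, *Realization of Lie superalgebras $G(3)$ and $F(4)$ as symmetries of supergeometries*, arXiv:2212.13041.

[Ko] B. Kostant, *Lie algebra cohomology and the generalized Borel–Weil theorem*, Ann. of Math. 74 (1961), 329–387.

[KST] B. Kruglikov, A. Santi, D. The, *$G(3)$-supergeometry and a supersymmetric extension of the Hilbert–Cartan equation*, Adv. Math. 376 (2021); arXiv:1908.09106.

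[LL] D. Leites, O. Lozhechnyk, *Maximal subalgebras in the three exceptional simple finite-dimensional Lie superalgebras*, arXiv:2610.03354.

[ST] A. Santi, D. The, *Exceptionally simple super-PDE for $F(4)$*, Commun. Contemp. Math., doi:10.1142/S0219199723500530; arXiv:2207.04531.

[Ta] N. Tanaka, *On differential systems, graded Lie algebras and pseudo-groups*, J. Math. Kyoto Univ. 10 (1970), 1–82.

[Ya] K. Yamaguchi, *Differential systems associated with simple graded Lie algebras*, Adv. Stud. Pure Math. 22 (1993), 413–494.
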